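\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{customthm}{Theorem}
\renewcommand{\thecustomthm}{\Alph{customthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dtype}{\mathbf{dtype}}
\newcommand{\xtype}{\mathbf{xtype}}
\newcommand{\trans}{\mathbf{trans}}
\newcommand{\DType}{\operatorname{DType}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
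\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\UPic}{\operatorname{UPic}}
\newcommand{\iExt}{\mathscr{E}\kern -.5pt xt}
\newcommand{\iHom}{\mathscr{H}\kern -.5pt om}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\renewcommand{\H}{\mathrm{H}}

\title{Abelian descent types as hypercocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linh has shown that the descent types bound by a smooth commutative algebraic group form an abelian group fitting in a five-term sequence, and that for groups of multiplicative type they are the extended types of Harari--Skorobogatov. We give a short proof of both results. When torsors are placed inside a resolution of the structure group, a descent datum becomes a Galois $1$-hypercocycle, and the two theorems can be read off from one long exact sequence. The argument also shows that the base variety need not be quasi-projective, connected, or smooth: reducedness suffices.
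\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context of the problem}

Let $X$ be a variety over a number field $k$. If $Y \to X$ is a torsor under an algebraic group $G$, every rational point of $X$ lifts to some Galois twist of $Y$. The method of descent uses this to transfer questions about $X(k)$ to the twists of $Y$. It calls for an invariant which determines a torsor up to twisting, and which makes sense before any torsor is known to exist.

For $G$ of multiplicative type and $\bar{k}[X]^\times = \bar{k}^\times$, this invariant is the \emph{type} $\wh{G} \to \Pic(\bar{X})$ of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Harari and Skorobogatov \cite{HS13} removed the condition on units. Their \emph{extended type} is a morphism from $\wh{G}$ to the complex $\UPic(\bar{X})$ studied by Borovoi and van Hamel \cite{BvH}; see \cite[\S 3]{GL} for a recent application. For finite groups, there is the \emph{finite descent type} of Harpaz and Wittenberg \cite{HW}. Linh \cite{Linh} gave a common generalization, the \emph{descent type}, and proved two main theorems about it: a fundamental exact sequence when $G$ is commutative, and a comparison with extended types when $G$ is of multiplicative type.

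The proofs in \cite{Linh}, which are the only ones we know of, go as follows. The group law is built from external products and its axioms are checked one by one. Exactness is established term by term, using Galois descent as in \cite{HS02} and a description of the transgression by gerbes. For the comparison, extended types are first rewritten in terms of semi-invariant rational functions and vertical divisors. One then shows that the resulting map is additive, computes an obstruction class on an open subset of $X$ by means of an auxiliary torus, and applies the five lemma.

We replace these steps by one formula. If $C$ is a suitable complex of Galois modules computing the cohomology of $\bar{X}$ with coefficients in $\bar{G}$, and if $X$ is reduced, then
\begin{equation} \label{eq:Formula}
    \DType(X,G) = \H^1\bigl(k,\, C/G(\bar{k})\bigr).
\end{equation}
The group law is then the addition of cocycles, and the fundamental sequence is a long exact sequence of hypercohomology. The comparison theorem comes down to the divisibility of $\bar{k}^\times$.

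Several ideas are borrowed. Describing torsors and their isomorphisms by a complex is classical, and is an instance of Deligne's dictionary for Picard stacks \cite[\S 1.4]{Deligne}. Dividing by the constants is the idea behind $\UPic(\bar{X})$ in \cite{BvH,HS13}, and the passage from $\Gbb_m$ to $G$ through $\Ext$ groups comes from \cite[\S 1.4]{CTS}. The need to distinguish continuity on points from stronger kinds of continuity is discussed in \cite[\S 1]{FSS}; we handle it by imitating the proof of the uniform boundedness principle. Our contribution is the formula \eqref{eq:Formula} and the deduction of the two theorems from it. No result of \cite{Linh} is used.

\subsection{Notations and conventions} \label{subsec:Notation}

\emph{Fields.} From now on $k$ is a perfect field, $\Gamma_k = \Gal(\bar{k}/k)$, and $p: X \to \Spec(k)$ is a non-empty variety, that is, a non-empty separated scheme of finite type. An element $s \in \Gamma_k$ acts on $\bar{X} = X \times_k \bar{k}$ by $s_{\#} = \mathrm{id} \times \Spec(s^{-1})$, and on points and sections by $x \mapsto {}^s x$.

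\emph{Cohomology.} Sheaves live on small \'etale sites, and $\Gamma_k$-modules are discrete. The groups $\Hom_k$ and $\Ext_k^i$ are taken in the derived category of $\Gamma_k$-modules. We write $\delta$ for the differential of inhomogeneous cochains, so that $(\delta u)_s = {}^s u - u$ and $(\delta c)_{s,t} = c_s + {}^s c_t - c_{st}$. If $\delta c = 0$, then $c$ is locally constant exactly when it vanishes on an open subgroup. The hypercohomology of a complex $(L,d)$ of $\Gamma_k$-modules in degrees $\ge 0$ is computed from locally constant cochains, with total differential $\delta + (-1)^i d$ on $i$-cochains. Thus $\H^1(k,L)$ is the group of pairs $(c,z)$, with $c: \Gamma_k \to L^0$ locally constant and $z \in L^1$, such that
\begin{equation} \label{eq:Cocycle}
    \delta c = 0, \qquad dc = \delta z, \qquad dz = 0,
\end{equation}
modulo the pairs $(\delta v, dv)$ for $v \in L^0$. The class $[E]$ of a topological extension $E$ of $\Gamma_k$ by a module is that of the factor set $\alpha_s \alpha_t \alpha_{st}^{-1}$ of a continuous section $\alpha$. (To obtain the normalization of \cite{Linh}, change the signs of both $[E]$ and the transgression. This affects none of the statements.)

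\emph{Groups.} We let $G$ be a smooth commutative algebraic $k$-group, written additively, and $G_X$ the sheaf it defines on $X$. We put
\begin{equation*}
    A := G(\bar{k}), \qquad B := G(\bar{X}), \qquad N := \{\sigma \in B : \sigma(x) = 0 \text{ for all } x \in X(\bar{k})\}.
\end{equation*}
Then $A \oplus N$ is a $\Gamma_k$-submodule of $B$. If $X$ is reduced, so is $\bar{X}$, and $N = 0$.

\emph{Torsors.} Torsors under $G$ are understood as sheaves, or equivalently as algebraic spaces. This is the sense in which they are classified by $\H^1(X,G)$, as the statement of Theorem~\ref{thm:A} presupposes. They are varieties when $G$ is affine. As $G$ is smooth, passing to local sections identifies them with torsors under the \'etale sheaf $G_X$. Translation by $g \in A$ on a torsor over $\bar{X}$ is written $\rho_g$.

\subsection{Statements of the main results}

In \S\ref{sec:Definition} we recall the definition of descent types and describe them by cocycles. In \S\ref{sec:Abelian} we deduce the first theorem.

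\begin{customthm}[Proposition \ref{prop:Group} and Theorem \ref{thm:Abelian}] \label{thm:A}
    The set $\DType(X,G)$ is an abelian group, functorially in $X$ and $G$. The diagram of homomorphisms
    \begin{equation} \label{eq:A}
    \vcenter{\xymatrix@C-0.7pc{
        & \H^1(k,G) \ar[r]^-{p^\ast} \ar[d] & \H^1(X,G) \ar[r]^-{\dtype} \ar@{=}[d] & \DType(X,G) \ar[r]^-{[E]} \ar[d]^-{[\bar{Y}]} & \H^2(k,G) \ar[r]^-{p^\ast} \ar[d] & \H^2(X,G) \ar@{=}[d] \\
        0 \ar[r] & \H^1(k,B) \ar[r] & \H^1(X,G) \ar[r] & \H^0(k,\H^1(\bar{X},\bar{G})) \ar[r]^-{\trans} & \H^2(k,B) \ar[r] & \H^2(X,G)
    }}
    \end{equation}
    commutes, its bottom row being the Hochschild--Serre exact sequence of low degree terms. The top row is a complex, and it is exact if $X$ is reduced.
\end{customthm}

The second theorem is the subject of \S\ref{sec:Comparison}.

\begin{customthm}[Theorem \ref{thm:Comparison}] \label{thm:B}
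    Let $X$ be reduced and let $G$ be smooth of multiplicative type. There is an isomorphism of groups $\Phi$, functorial in $X$ and $G$, such that the diagram with exact rows
    \begin{equation} \label{eq:B}
    \vcenter{\xymatrix@C-0.3pc{
        \H^1(k,G) \ar[r] \ar@{=}[d] & \H^1(X,G) \ar[r]^-{\dtype} \ar@{=}[d] & \DType(X,G) \ar[r]^-{[E]} \ar[d]^{\Phi} & \H^2(k,G) \ar[r] \ar@{=}[d] & \H^2(X,G) \ar@{=}[d] \\
        \H^1(k,G) \ar[r] & \H^1(X,G) \ar[r]^-{\xtype} & \Hom_k(\wh{G},\UPic(\bar{X})) \ar[r]^-{\partial} & \H^2(k,G) \ar[r] & \H^2(X,G)
    }}
    \end{equation}
    commutes up to sign. Here the bottom row is the sequence of Harari--Skorobogatov.
\end{customthm}

These statements contain \cite[Proposition 3.5, Theorems 3.7 and 4.1]{Linh}. There, the exactness in Theorem \ref{thm:A} is proved for $X$ quasi-projective, reduced and geometrically connected, and the bijectivity of $\Phi$ for $X$ quasi-projective, smooth and geometrically integral. Reducedness cannot be dropped from the exactness assertion (Remark \ref{remk:Nonreduced}).

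\section{Definition and description by cocycles} \label{sec:Definition}

\subsection{Descent types}

Let $\bar{Y} \to \bar{X}$ be a torsor under $\bar{G}$. Let $\SAut_G(\bar{Y}/X)$ be the group of automorphisms $\alpha$ of $\bar{Y}$ which lie above $s_{\#}$ for some (unique) $s =: q(\alpha) \in \Gamma_k$ and satisfy
\begin{equation} \label{eq:Semi}
    \alpha \circ \rho_g = \rho_{{}^s g} \circ \alpha \qquad \text{for all } g \in A.
\end{equation}
We embed $A$ in this group by $g \mapsto \rho_g^{-1}$. We give the group the coarsest topology for which $q$ and the maps $\alpha \mapsto \alpha(y)$, $y \in \bar{Y}(\bar{k})$, are continuous, the set $\bar{Y}(\bar{k})$ being discrete. The subgroup $A$ is discrete, since it acts freely on $\bar{Y}(\bar{k})$. For the kernel defined by $G$, \cite[Definition 2.1]{Linh} therefore reads as follows.

\begin{defn}
    A \emph{descent datum} is a pair $(\bar{Y},E)$, where $E \subseteq \SAut_G(\bar{Y}/X)$ is a subgroup such that
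    \begin{itemize}
        \item[(D1)] $q(E) = \Gamma_k$ and $E \cap \Ker(q) = A$;
        \item[(D2)] $q|_E$ is open; equivalently, the pointwise stabilizer in $E$ of each finite subset of $\bar{Y}(\bar{k})$ has open image in $\Gamma_k$.
    \end{itemize}
    An isomorphism $(\bar{Y},E) \to (\bar{Y}',E')$ is an isomorphism of torsors which conjugates $E$ onto $E'$. The isomorphism classes $[\bar{Y},E]$ are the \emph{descent types}, and they form the set $\DType(X,G)$.
\end{defn}

A descent type has invariants $[\bar{Y}] \in \H^0(k,\H^1(\bar{X},\bar{G}))$ and $[E] \in \H^2(k,G)$, which label the arrows of \eqref{eq:A}. For a torsor $Y \to X$ one sets $\dtype(Y) := [\bar{Y},E_Y]$, with $E_Y$ generated by $A$ and the Galois action on $\bar{Y}$.

Let $f: X' \to X$ be a morphism of non-empty varieties and $\varphi: G \to G'$ a morphism of smooth commutative groups. The pair $\varphi_\ast f^\ast(\bar{Y},E)$ consists of the torsor $\varphi_\ast f^\ast \bar{Y} = (\bar{Y} \times_{\bar{X}} \bar{X}') \times^{\bar{G}} \bar{G}'$ and of the group generated by $G'(\bar{k})$ and the automorphisms induced by $E$. The proof of Proposition \ref{prop:Group} will show that it is a descent datum.

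\subsection{Torsors inside a resolution} \label{subsec:Resolution}

A sheaf on $X$ is \emph{flabby} if it has no higher cohomology on any \'etale $X$-scheme; injective sheaves are examples. Choose a flabby resolution $0 \to G_X \to \Ical^0 \xrightarrow{d} \Ical^1 \to \cdots$, and consider the complex of $\Gamma_k$-modules
\begin{equation*}
    C := \Ical(\bar{X}) = \varinjlim_{K/k \text{ finite}} \Ical(X_K),
\end{equation*}
which represents $\Rbb p_\ast G_X$. We use the following standard facts \cite[Chapter III, \S\S 1, 2, 4]{MilneEC}.
\begin{itemize}
    \item One has $\H^n(C) = \H^n(\bar{X},\bar{G})$. In particular, $A \subseteq B = \H^0(C) \subseteq C^0$.
    \item Each $C^n$ is $\Gamma_k$-acyclic with invariants $\Ical^n(X)$, so $\H^n(k,C) = \H^n(X,G)$. The inclusion $A \to C$ induces $p^\ast$, and the hypercohomology spectral sequence of $C$ is that of Hochschild--Serre.
    \item If $z \in C^1$ and $dz = 0$, the local sections $y$ of $\Ical^0|_{\bar{X}}$ with $dy = z$ form a torsor $\bar{Y}_z$ of class $[z] \in \H^1(\bar{X},\bar{G})$. Hence every torsor over $\bar{X}$ is isomorphic to some $\bar{Y}_z$. The same construction works over $X$ and over each $X_K$.
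\end{itemize}

\begin{lemm} \label{lemm:Affine}
    The isomorphisms $\alpha: \bar{Y}_z \to \bar{Y}_{z'}$ which lie above $s_{\#}$ and satisfy \eqref{eq:Semi} are the maps
    \begin{equation*}
        \alpha_{u,s}: y \mapsto {}^s y - u, \qquad \text{where } u \in C^0 \text{ and } du = {}^s z - z'.
    \end{equation*}
    The element $u$ is determined by $\alpha$, and $\alpha_{u,s} \circ \alpha_{v,t} = \alpha_{u + {}^s v,\, st}$.
\end{lemm}
\begin{proof}
    As the resolution is defined over $X$, the rule $y \mapsto {}^s y$ is such an isomorphism $\bar{Y}_z \to \bar{Y}_{{}^s z}$. We may thus suppose that $s = 1$. Then $\alpha$ commutes with $A$, so it is $\bar{G}$-equivariant: indeed, the $\bar{k}$-points of the smooth group $\bar{G}$ are schematically dense, and remain so after any base change. It follows that $y - \alpha(y)$ does not depend on the local section $y$. These differences glue to a unique $u \in C^0$, and $du = z - z'$. The converse and the composition rule are clear from the formula.
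\end{proof}

For a submodule $P \subseteq B$, write $C/P$ for the complex $C^0/P \to C^1 \to C^2 \to \cdots$. Call a map $c: \Gamma_k \to C^0/A$ \emph{admissible} if its composite with $C^0/A \to C^0/(A \oplus N)$ is locally constant. Let $D(C)$ be the group of pairs $(c,z)$ satisfying \eqref{eq:Cocycle}, with $c$ admissible and $z \in C^1$, modulo the pairs $(\delta v, dv)$ for $v \in C^0$. There is a natural homomorphism
\begin{equation} \label{eq:H1ToD}
    \H^1(k,C/A) \to D(C),
\end{equation}
which is an equality when $X$ is reduced.

\begin{prop} \label{prop:Dictionary}
    Put $E_c := \{\alpha_{u,s} : s \in \Gamma_k,\ u \in c_s\}$. Then $(c,z) \mapsto [\bar{Y}_z,E_c]$ is a bijection from $D(C)$ onto $\DType(X,G)$.
\end{prop}
\begin{proof}
    It is enough to classify the descent data on the torsors $\bar{Y}_z$. By Lemma \ref{lemm:Affine},
    \begin{equation*}
        \SAut_G(\bar{Y}_z/X) = \{(u,s) \in C^0 \rtimes \Gamma_k : du = {}^s z - z\},
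    \end{equation*}
    and $g \in A$ corresponds to $(g,1)$. A subgroup satisfying (D1) consists of one coset $c_s \in C^0/A$ above each $s$. Conversely, a family of cosets $c$ defines a subset of the above group when $dc = \delta z$, and this subset is a subgroup if and only if $\delta c = 0$. By Lemma \ref{lemm:Continuity} below, (D2) says that $c$ is admissible.

    Finally, the isomorphisms between our torsors are the maps $\alpha_{v,1}: \bar{Y}_z \to \bar{Y}_{z - dv}$, for $v \in C^0$. Since $\alpha_{v,1} \circ \alpha_{u,s} \circ \alpha_{v,1}^{-1} = \alpha_{u + v - {}^s v,\, s}$, such a map changes $(c,z)$ into $(c - \delta v, z - dv)$.
\end{proof}

\subsection{Continuity}

It remains to interpret (D2). This condition involves only finitely many points at a time, so we need a uniformity statement.

\begin{lemm} \label{lemm:Baire}
    Let $V$ be a reduced $\bar{k}$-variety, and let $\sigma_s: V \to \mathbb{P}^m_{\bar{k}}$ be morphisms indexed by a non-empty profinite space $S$. If $s \mapsto \sigma_s(x)$ is locally constant for each $x \in V(\bar{k})$, then $s \mapsto \sigma_s$ is constant on some non-empty open subset of $S$.
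\end{lemm}
\begin{proof}
    Treating the irreducible components in turn and shrinking $S$ each time, we may assume that $V$ is integral. Passing to a dense open subset, we may assume that it is affine. Write $\bar{k}[V]$ as an increasing union of finite-dimensional subspaces $R_n$, $n \ge 1$. Let $S_n$ be the set of $s$ such that $\sigma_s = (a_0 : \cdots : a_m)$ as a rational map, with all $a_i \in R_n$. The $S_n$ cover $S$, so by Baire's theorem there are an $n$ and a non-empty open set $U$ such that $S_n \cap U$ is dense in $U$.

    The span of $R_n \cdot R_n$ has finite dimension, so there is a finite set $F \subseteq V(\bar{k})$ on which none of its non-zero elements vanishes identically. Shrink $U$ so that $\sigma_s|_F$ is independent of $s \in U$. Let $s,t \in S_n \cap U$, and let $(a_i)$, $(b_i)$ be coordinates of $\sigma_s$, $\sigma_t$ in $R_n$. For $x \in F$, each of the vectors $(a_i(x))$, $(b_i(x))$ either is zero or represents the point $\sigma_s(x) = \sigma_t(x)$. The functions $a_i b_j - a_j b_i$ thus vanish on $F$, hence are zero, and $\sigma_s = \sigma_t$. So for every $x \in V(\bar{k})$, the locally constant map $s \mapsto \sigma_s(x)$ is constant on a dense subset of $U$, and therefore on $U$.
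\end{proof}

\begin{lemm} \label{lemm:Continuity}
    Let $c: \Gamma_k \to C^0/A$ be any map and $z \in C^1$, and suppose that \eqref{eq:Cocycle} holds. Then $E_c$ satisfies \emph{(D2)} if and only if $c$ is admissible.
\end{lemm}
\begin{proof}
    Choose a finite extension $K/k$ such that $z \in \Ical^1(X_K)$ and $X(K)$ contains a point $x_0$. Then $\bar{Y}_z$ comes from a torsor over $X_K$, with Galois action $s \mapsto \alpha_{0,s}$. Every $\bar{k}$-point has an open stabilizer for this action. For $s \in \Gamma_K$ we have $dc_s = 0$, so $c_s$ has a unique representative $\sigma_s \in B$ with $\sigma_s(x_0) = 0$. By uniqueness,
    \begin{equation} \label{eq:Sigma}
        \sigma_{ts} = \sigma_t + {}^t\sigma_s \qquad (s,t \in \Gamma_K).
    \end{equation}

    Let $F \subseteq \bar{Y}_z(\bar{k})$ be a finite set containing a point above $x_0$, and let $s$ be so close to $1$ that $\alpha_{0,s}$ fixes $F$ pointwise. The lifts of $s$ to $E_c$ are the $\alpha_{\sigma_s + g,\, s}$ with $g \in A$. Such a lift translates a point of $F$ above $x$ by $-\sigma_s(x) - g$. Hence some lift fixes $F$ pointwise if and only if $\sigma_s$ vanishes on the image of $F$. Condition (D2) is therefore equivalent to:
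    \begin{itemize}
        \item[($\ast$)] for each $x \in X(\bar{k})$, one has $\sigma_s(x) = 0$ for all $s$ in some open subgroup of $\Gamma_K$.
    \end{itemize}
    On the other hand, $c$ is admissible if and only if $\sigma_s \in N$ for all $s$ in some open subgroup. This clearly implies ($\ast$).

    Conversely, assume ($\ast$). By \eqref{eq:Sigma}, each map $s \mapsto \sigma_s(x)$ is locally constant. Algebraic groups over a field are quasi-projective, so Lemma \ref{lemm:Baire} applies to the restrictions of the $\sigma_s$ to $\bar{X}_{\mathrm{red}}$. Thus $\sigma$ is constant modulo $N$ on a coset $tH$ of an open subgroup $H$. By \eqref{eq:Sigma} again, $\sigma_s \in N$ for $s \in H$.
\end{proof}

\section{The group of descent types} \label{sec:Abelian}

\subsection{The group law}

\begin{prop} \label{prop:Group}
    The group structure on $\DType(X,G)$ transported from $D(C)$ is independent of the resolution, and the maps $\varphi_\ast f^\ast$ are homomorphisms. More precisely, let $\Ical'$ be a flabby resolution of $G'_{X'}$, put $C' := \Ical'(\bar{X}')$, and let $h: f^{-1}\Ical \to \Ical'$ be a morphism of complexes extending $f^{-1}G_X \to G'_{X'}$. Then $\varphi_\ast f^\ast$ is the map $D(C) \to D(C')$ induced by $h$.
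\end{prop}
\begin{proof}
    The map $h: C \to C'$ sends $A$ and $N$ into their analogues for $(X',G')$, so it does induce a homomorphism $D(C) \to D(C')$. The rule $y \mapsto h(y)$ is an equivariant map $f^{-1}\bar{Y}_z \to \bar{Y}_{h(z)}$, and so identifies $\varphi_\ast f^\ast \bar{Y}_z$ with $\bar{Y}_{h(z)}$. As $h({}^s y - u) = {}^s h(y) - h(u)$, the automorphism induced by $\alpha_{u,s}$ is $\alpha_{h(u),s}$. Hence $\varphi_\ast f^\ast(\bar{Y}_z,E_c) \cong (\bar{Y}_{h(z)},E_{h(c)})$.

    Since $f^{-1}$ is exact, a morphism $h$ exists whenever $\Ical'$ is an injective resolution. Taking for $f$ and $\varphi$ the identities, we see that every flabby resolution gives the same group law as one fixed injective resolution. The general case then shows that $\varphi_\ast f^\ast$ is a homomorphism.
\end{proof}

\begin{remk}
    The addition map $\bar{Y}_z \times_{\bar{X}} \bar{Y}_{z'} \to \bar{Y}_{z+z'}$ intertwines $(\alpha_{u,s},\alpha_{u',s})$ with $\alpha_{u+u',s}$. Our sum is therefore the contracted product, and agrees with that of \cite[Definition 3.4]{Linh}.
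\end{remk}

\subsection{The fundamental exact sequence}

For every submodule $P \subseteq B$, the exact sequence of complexes $0 \to P \to C \to C/P \to 0$ gives an exact sequence
\begin{equation} \label{eq:Long}
    \H^1(k,P) \to \H^1(X,G) \to \H^1(k,C/P) \xrightarrow{\partial_P} \H^2(k,P) \to \H^2(X,G),
\end{equation}
natural in $P$. Here $\partial_P[c,z] = [\delta b]$, where $b: \Gamma_k \to C^0$ is any locally constant lift of $c$.

\begin{thm}[Theorem \ref{thm:A}] \label{thm:Abelian}
    Diagram \eqref{eq:A} is a commutative diagram of abelian groups. Its top row is a complex, and is exact if $X$ is reduced.
\end{thm}
\begin{proof}[Proof for reduced $X$]
    Take first $P = B$. The complex $C/B$ has no cohomology in degree $0$. So $\H^0(k,C/B) = 0$, and $[c,z] \mapsto [z]$ identifies $\H^1(k,C/B)$ with $\H^0(k,\H^1(\bar{X},\bar{G}))$. The transgression of $[z]$ is by definition obtained by solving $db = \delta z$ and taking $[\delta b]$, so it is $\partial_B$. The other arrows are edge maps. Thus \eqref{eq:Long} is the bottom row of \eqref{eq:A}.

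    Take now $P = A$. The torsor $Y \to X$ defined by a cocycle $z \in \Ical^1(X)$ has image $[0,z]$ in $\H^1(k,C/A)$. Its Galois action is $s \mapsto \alpha_{0,s}$, so $E_Y = E_0$, and $[0,z]$ corresponds to $\dtype(Y)$. Next, let $b$ be a locally constant lift of $c$. The section $s \mapsto \alpha_{b_s,s}$ of $E_c$ is continuous, because for $t$ close to $1$ we have $\alpha_{b_{st},st} = \alpha_{b_s,s} \circ \alpha_{0,t}$ and $\alpha_{0,t}$ fixes any given point. By Lemma \ref{lemm:Affine} its factor set is $\delta b$, so $\partial_A[c,z] = [E_c]$.

    So far $X$ was arbitrary. If it is reduced, then $\H^1(k,C/A) = \DType(X,G)$, and \eqref{eq:A} is the morphism between the exact sequences \eqref{eq:Long} induced by the inclusion $A \subseteq B$.
\end{proof}

\subsection{Non-reduced varieties}

For general $X$ we need one more fact.

\begin{lemm} \label{lemm:N}
    One has $\H^2(k,N) = 0$.
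\end{lemm}
\begin{proof}
    Let $\mathfrak{n}$ be the nilradical of $\mathcal{O}_X$. Then $N = \mathcal{N}(\bar{X})$, where $\mathcal{N} \subseteq G_X$ is the kernel of reduction modulo $\mathfrak{n}$. As $G$ is smooth, $\mathcal{N}$ has a finite filtration with quotients $\Lie(G) \otimes_k \mathfrak{n}^i/\mathfrak{n}^{i+1}$. In characteristic $0$, multiplication by any positive integer is therefore an automorphism of $\mathcal{N}$, so $N$ is a $\mathbb{Q}$-vector space and has no higher cohomology. In characteristic $\ell > 0$, the module $N$ is killed by a power of $\ell$, and $\mathrm{cd}_\ell(\Gamma_k) \le 1$ by \cite[Chapter II, \S 2.2]{Serre}.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm:Abelian}]
    We have seen that $\dtype$ is the composite of $\H^1(X,G) \to \H^1(k,C/A)$ with \eqref{eq:H1ToD}, and that $[E]$ restricts to $\partial_A$. It remains to show that $[E]$ is additive on all of $D(C)$, that the third square of \eqref{eq:A} commutes, and that $p^\ast[E] = 0$.

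    Let $[c,z] \in D(C)$. As $c$ is admissible, it has a lift $u = b + n$ with $b: \Gamma_k \to C^0$ locally constant and $n: \Gamma_k \to N$ some map. The section $s \mapsto \alpha_{u_s,s}$ is again continuous, since $N$ acts trivially on $\bar{Y}_z(\bar{k})$. Hence $[E_c] = [\delta u]$, which is additive in $(c,z)$. The difference $\delta u - \delta b = \delta n$ is a locally constant $2$-cocycle with values in $N$. By Lemma \ref{lemm:N}, the image of $[E_c]$ in $\H^2(k,B)$ is thus $[\delta b] = \trans([\bar{Y}_z])$. So the third square commutes, and $p^\ast[E_c] = 0$ because the bottom row is a complex.
\end{proof}

\begin{remk} \label{remk:Nonreduced}
    Take $k = \mathbb{C}(\!(t)\!)$, $X = \Spec(k[\varepsilon]/(\varepsilon^2))$ and $G = \Gbb_a$. Choose a non-zero homomorphism of abstract groups $\chi: \Gamma_k \cong \wh{\Zbb} \to \mathbb{Q}$, and put $c_s := \chi(s)\varepsilon \in N$. Then $c$ is admissible but not locally constant, so $[c,0] \neq 0$ in $D(C)$. Yet $[E_c] = 0$ and $\H^1(X,G) = 0$. The top row of \eqref{eq:A} is not exact in this case.
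\end{remk}

\section{Comparison with extended types} \label{sec:Comparison}

In this section, $X$ is reduced and $G$ is a smooth group of multiplicative type, with character module $\wh{G}$.

\subsection{Extended types}

Choose an injective resolution $\Gbb_{m,X} \to \Jcal$ and put $J := \Jcal(\bar{X})$. This is a complex of injective $\Gamma_k$-modules representing $\Rbb p_\ast \Gbb_{m,X}$, and it sits in an exact sequence
\begin{equation} \label{eq:J}
    0 \to \bar{k}^\times \to J \to J/\bar{k}^\times \to 0.
\end{equation}
By definition, $\UPic(\bar{X})$ is the cone of $\bar{k}^\times[1] \to (\tau_{\le 1}J)[1]$, that is, $(\tau_{\le 1}(J/\bar{k}^\times))[1]$. The bottom row of \eqref{eq:B}, and with it the maps $\xtype$ and $\partial$, is defined by applying $\Ext_k^\bullet(\wh{G},-)$ to the truncation $\tau_{\le 1}$ of \eqref{eq:J} \cite[Proposition 8.1, Definition 8.2]{HS13}. In doing so one uses the identifications
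\begin{equation} \label{eq:Identifications}
    \H^i(k,G) = \Ext^i_k(\wh{G},\bar{k}^\times), \qquad \H^i(X,G) = \Ext^i_X(\wh{G}_X,\Gbb_m) = \Ext^i_k(\wh{G},J),
\end{equation}
given by the local-to-global edge maps and by adjunction.

The truncation may be ignored. Indeed, for any complex $L$, the groups $\Ext^i_k(\wh{G},\tau_{\ge 2}L)$ vanish for $i \le 1$, so $\Ext^1_k(\wh{G},\tau_{\le 1}L) = \Ext^1_k(\wh{G},L)$. Up to the sign of $\partial$, which depends on the convention for shifts, the bottom row of \eqref{eq:B} is therefore the exact sequence
\begin{equation} \label{eq:Ext}
    \Ext^1_k(\wh{G},\bar{k}^\times) \to \Ext^1_k(\wh{G},J) \to \Ext^1_k(\wh{G},J/\bar{k}^\times) \to \Ext^2_k(\wh{G},\bar{k}^\times) \to \Ext^2_k(\wh{G},J)
\end{equation}
attached to \eqref{eq:J}.

\subsection{The comparison map}

We use two general facts. First, $\iHom(\mathcal{F},\mathcal{F}')$ is flabby whenever the sheaf $\mathcal{F}'$ is injective \cite[Chapter III, 1.23]{MilneEC}. Second, as $\wh{G}$ is finitely generated, there is an isomorphism of derived functors
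\begin{equation} \label{eq:Composite}
    \Rbb\Gamma\bigl(k,\Rbb\Hom_{\Zbb}(\wh{G},-)\bigr) \cong \Rbb\Hom_k(\wh{G},-)
\end{equation}
on bounded below complexes of $\Gamma_k$-modules. It is the one underlying the spectral sequence of \cite[Chapter I, Example 0.8]{MilneADT}.

\begin{thm}[Theorem \ref{thm:B}] \label{thm:Comparison}
    There is an isomorphism $\Phi: \DType(X,G) \to \Hom_k(\wh{G},\UPic(\bar{X}))$, functorial in $X$ and $G$, which makes \eqref{eq:B} commute up to sign.
\end{thm}
\begin{proof}
    Locally, $\wh{G}_X$ is a finite sum of copies of $\Zbb$ and of groups $\Zbb/n$ with $n$ invertible in $k$. By the Kummer sequence, $\iExt^i(\wh{G}_X,\Gbb_m) = 0$ for $i > 0$. Hence $\Ical := \iHom(\wh{G}_X,\Jcal)$ is a flabby resolution of $\iHom(\wh{G}_X,\Gbb_m) = G_X$. We compute descent types with this resolution, for which $C = \Hom_{\Zbb}(\wh{G},J)$.

    All the groups in \eqref{eq:J} are divisible. This is clear for $\bar{k}^\times$. For $J^i$, and hence for its quotients, it holds because $\Jcal^i(U) = \Hom(\Zbb_U,\Jcal^i)$ with $\Zbb_U$ torsion-free and $\Jcal^i$ injective. Consequently, applying $\Hom_{\Zbb}(\wh{G},-)$ to \eqref{eq:J} gives an exact sequence, namely
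    \begin{equation*}
        0 \to A \to C \to C/A \to 0,
    \end{equation*}
    whose three terms compute $\Rbb\Hom_{\Zbb}(\wh{G},-)$ of the three terms of \eqref{eq:J}. By \eqref{eq:Composite}, the sequence \eqref{eq:Long} for $P = A$, which is the top row of \eqref{eq:B}, is isomorphic to \eqref{eq:Ext}. On the four outer terms this isomorphism is \eqref{eq:Identifications}. For $\bar{k}^\times$ this is the definition. For $J$, both identifications come from the equalities of complexes $\Ical(X) = \Hom_X(\wh{G}_X,\Jcal) = \Hom_{\Gamma_k}(\wh{G},J)$. We take for $\Phi$ the isomorphism between the middle terms:
    \begin{equation*}
        \DType(X,G) = \H^1(k,C/A) \cong \Ext^1_k(\wh{G},J/\bar{k}^\times) = \Hom_k(\wh{G},\UPic(\bar{X})).
    \end{equation*}

    Finally, consider $f: X' \to X$ and $\varphi: G \to G'$, with $X'$ reduced and $G'$ smooth of multiplicative type. Let $\Jcal'$ be an injective resolution of $\Gbb_{m,X'}$, and extend $f^{-1}\Gbb_{m,X} \to \Gbb_{m,X'}$ to a morphism $f^{-1}\Jcal \to \Jcal'$. The resulting map $J/\bar{k}^\times \to J'/\bar{k}^\times$ gives the pullback on $\UPic$. Together with $\wh{\varphi}: \wh{G}' \to \wh{G}$, the same morphism defines $h: f^{-1}\Ical \to \Ical'$, which induces $\varphi_\ast f^\ast$ by Proposition \ref{prop:Group}. Since \eqref{eq:Composite} is natural in both variables, $\Phi$ is functorial. The case where $f$ and $\varphi$ are the identities shows that it does not depend on $\Jcal$.
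\end{proof}

\end{document}
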